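\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\mac}[1]{\langle #1\rangle}

\begin{document}

\title{The codimension of Roller Coaster Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holleben and Nicklasson proved that the entries $h_1,\dots,h_{\lfloor d/2\rfloor}$ of a Gorenstein $h$-vector of socle degree $d$ can appear in any order. In general their algebras have at least exponentially many variables. We show that the optimal number of variables has order $d^3$. For large $d$ every order occurs in codimension below $0.07\,d^3$, and almost every order requires codimension above $0.054\,d^3$. When only $w$ entries are to be ordered, with $w\to\infty$ and $w=o(d)$, the optimal codimension is asymptotic to $wd^2/4$. We also show that five variables suffice to put all entries of degree between $5d/12$ and $d/2$ in any order.
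\end{abstract}
\maketitle

\section{Introduction}

Stanley's example $(1,13,12,13,1)$ from 1978 \cite{St} showed that the $h$-vector of an artinian Gorenstein algebra need not be unimodal. Much of the later work asks how large the codimension $h_1$ must be to allow such behaviour. Unimodality holds in codimension at most three \cite{St}. In 1992 Bernstein and Iarrobino \cite{BI} showed that it fails in codimension five, and many more examples were given by Boij and Laksov \cite{BL}. Migliore and Zanello \cite{MZ} proved that Stanley's $13$ variables cannot be reduced in socle degree four.

A second line of work asks how irregular the $h$-vector can be. In 1995 Boij \cite{Bo} produced arbitrarily many valleys. In 2025 Holleben and Nicklasson, building on a theorem of Cutler and Pebody on well-covered graphs \cite{CP}, showed that every shape occurs. Fix the socle degree $d$ and put $m=\lfloor d/2\rfloor$. A \emph{pattern} of length $w$ is a list $\pi(1),\dots,\pi(w)$ of distinct elements of $\{1,\dots,m\}$. An artinian Gorenstein algebra of socle degree $d$ \emph{realizes} $\pi$ if
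\[
h_{\pi(1)}<\dots<h_{\pi(w)}.
\]

\noindent{\bf Roller Coaster theorem} (\cite[Theorem 1.1]{HN}). {\it Every permutation of $\{1,\dots,m\}$ is realized.}
\smallskip

The algebras in \cite{HN} come from graphs with an independent set of size $d-1$, so they satisfy $h_m\ge\binom{d-1}{m}$. Their codimension is therefore at least exponential in $d$ whenever $\pi$ asks for $h_1>h_m$. In the other direction, Migliore, Nagel and Zanello \cite[Proposition 2.6]{MNZ} showed that $h_{i+1}<h_i$ with $i<m$ forces $h_i\ge (i+3)(2d-3i)/2$. This gives a quadratic lower bound for the decreasing permutation. Our main result is that the true order of growth is cubic. We work over a field $\K$ of characteristic zero.

\begin{theorem}[{\bf Roller Coaster theorem in cubic codimension}]\label{t:main}
Let
\[
\kappa=\frac{8-3\sqrt6}{12}=0.0542\ldots\quad\text{and}\quad \tau=\frac{58-25\sqrt5}{30}=0.0699\ldots
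\]
\begin{enumerate}
\item There are integers $N(d)=\tau d^3+O(d^2)$ such that every symmetric integer sequence $(1,h_1,\dots,h_{d-1},1)$ with
\[
h_1\ge N(d)\quad\text{and}\quad |h_i-h_{i-1}|\le d/2\ \text{ for } 2\le i\le m
\]
is a Gorenstein $h$-vector. In particular, every permutation of $\{1,\dots,m\}$ is realized in every codimension $r\ge N(d)$, with $h_{\pi(1)},\dots,h_{\pi(m)}$ consecutive integers.
\item For every $\kappa'<\kappa$, the proportion of permutations of $\{1,\dots,m\}$ that are realized in codimension at most $\kappa' d^3$ tends to $0$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

The two constants differ by a factor smaller than $1.29$, and we do not close this gap. For shorter patterns we do obtain the exact constant. Let $\rho(d,w)$ be the least $r$ such that every pattern of length $w$ is realized in codimension at most $r$.

\begin{theorem}\label{t:short}
If $w\to\infty$ and $w/d\to0$, then $\rho(d,w)=\big(\frac14+o(1)\big)wd^2$.
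\end{theorem}

The need for many variables disappears once the entries of low degree are left out of the pattern.

\begin{theorem}[{\bf Roller Coaster theorem in fixed codimension}]\label{t:five}
Let $r\ge5$ and $1/(1+\sqrt{r-3})<\theta<1/2$. For all large $d$, every pattern with entries in $[\theta d,d/2]$ is realized in codimension $r$. In particular, this holds for $r=5$ and $\theta=5/12$.
\end{theorem}

Thus every finite permutation occurs among consecutive entries of a Gorenstein $h$-vector of codimension five, the smallest codimension in which a nonunimodal example is known.

Our constructions replace graphs by finite sets of points, some of which carry a tangent vector. They combine the idealization method of \cite{St,BI} with the use of Gorenstein quotients of zero-dimensional schemes, as in \cite{Bo2,IK}. The lower bounds start, as in \cite{MNZ}, by applying the theorems of Macaulay and Green to a general hyperplane section. We then use a pencil of linear forms to add up the contributions of two complementary degrees.

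\section{Background}

All graded algebras are standard graded, $d\ge4$, and $m=\lfloor d/2\rfloor$. From now on \emph{Gorenstein algebra} means graded artinian Gorenstein algebra of socle degree $d$.

\subsection{Order ideals and binomial expansions}
An \emph{order ideal} is a finite set $Z\subset\N^e$ that is closed under decreasing coordinates. The degree $|z|$ of a point is the sum of its coordinates, and $\deg Z$ is the largest degree in $Z$. We write $c_j(Z)$ for the number of points of degree $j$, and $H_Z(j)=c_0(Z)+\dots+c_j(Z)$. Among points of equal degree, $z$ comes before $z'$ if $z$ is smaller in the last coordinate where they differ.

Given $n\ge 1$, each integer $a\ge1$ has a unique expansion $a=\sum_{l=p}^n\binom{k_l}{l}$ with $k_n>\dots>k_p\ge p\ge1$. Put
\[
a^{\mac n}=\sum_l\binom{k_l+1}{l+1},\quad a_{\mac n}=\sum_l\binom{k_l-1}{l},\quad a^{[n]}=\sum_l\binom{k_l+1}{l},
\]
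\[
g_n(a)=a^{\mac n}-a=\sum_l\binom{k_l}{l+1},
\]
and let all four vanish at $a=0$. Integers compare as their expansions do lexicographically. Hence $a^{\mac n}$ and $a^{[n]}$ are strictly increasing in $a$, while $a_{\mac n}$, $g_n(a)$ and $a^{[n]}-a$ are nondecreasing. Also $(a^{[n]})_{\mac n}=a$.

\begin{theorem}[{see \cite[Section 4.2]{BH}}]\label{t:MG}\
\begin{enumerate}
\item {\rm(Macaulay)} A finite sequence $c_0=1,c_1,c_2,\dots$ of nonnegative integers is the Hilbert function of a graded algebra if and only if $c_{n+1}-c_n\le g_n(c_n)$ for all $n\ge1$. In that case, taking the first $c_n$ points of each degree $n$ in $\N^{c_1}$ gives an order ideal.
\item {\rm(Green)} If $B$ is a graded algebra and $L$ a general linear form, then $\dim(B/LB)_n\le(\dim B_n)_{\mac n}$ for $n\ge1$.
\end{enumerate}
\end{theorem}

For a finite set $S\subset\K^e$, let $P_j(S)$ be the space of functions on $S$ given by polynomials of degree at most $j$. The next lemma is the classical lifting of a monomial ideal to a set of points; compare \cite{GMR}.

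\begin{lemma}\label{l:points}
Let $Y\subseteq Z$ be order ideals, viewed in $\K^e$. Then $\dim P_j(Z)=H_Z(j)$. If all points of $Z\setminus Y$ have degree at most $j$, then $P_j(Z)$ contains every function that vanishes on $Y$.
\end{lemma}

\begin{proof}
The polynomials $B_z=\prod_l\binom{u_l}{z_l}$ with $|z|\le j$ form a basis of the polynomials of degree at most $j$ in $u_1,\dots,u_e$. We have $B_z(z)=1$, and $B_z(y)=0$ for $y\in\N^e$ unless $y\ge z$ coordinatewise. So $B_z$ vanishes on $Z$ for $z\notin Z$, and the $B_z$ with $z\in Z$ are linearly independent on $Z$. Those with $z\in Z\setminus Y$ vanish on $Y$, so by a dimension count they span the functions vanishing on $Y$.
\end{proof}

\subsection{Gorenstein algebras}
Let $R$ be a polynomial ring and $F\colon R_d\to\K$ a nonzero linear functional. By Macaulay duality \cite{IK}, $F$ defines a Gorenstein quotient of $R$ in which $h_i$ is the rank of the pairing $(f,g)\mapsto F(fg)$ on $R_i\times R_{d-i}$. Adding two dual generators in disjoint sets of variables gives the \emph{connected sum} of two Gorenstein algebras. Its $h$-vector is the sum of the two $h$-vectors in degrees $1,\dots,d-1$.

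Let $A$ be a Gorenstein algebra, $L\in A_1$, $C=A/LA$ and $c_j=\dim C_j$. The perfect pairing $A_j\times A_{d-j}\to A_d$ identifies $(0:L)_j$ with the dual of $C_{d-j}$. Comparing the kernel and cokernel of $\times L\colon A_{j-1}\to A_j$ gives
\begin{equation}\label{e:diff}
h_j-h_{j-1}=c_j-c_{d+1-j}.
\end{equation}

\section{Gorenstein algebras from doubled points}

Let $Y\subseteq Z$ be order ideals with $Z\neq\emptyset$. We double the points of $Y$ by setting
\[
Q=\big(\K[\e]/(\e^2)\big)^Y\times\K^{Z\setminus Y},\qquad E=\e\K^Y,
\]
so that $Q/E=\K^Z$. Let $\lambda\colon Q\to\K$ add up the coefficients of $\e$ on $Y$ and the values on $Z\setminus Y$. The bilinear form $\lambda(fg)$ is nondegenerate, and $E^\perp=E\oplus\K^{Z\setminus Y}$.

Let $V\subseteq Q$ be a subspace containing $1$, and let $V^j$ be the span of the products of $j$ elements of $V$. If $\lambda(V^d)\ne0$, then $\operatorname{Sym}^dV\to V^d\xrightarrow{\lambda}\K$ defines a Gorenstein algebra $A(V)$. Its entry $h_i$ is the rank of our form on $V^i\times V^{d-i}$. In particular,
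\begin{equation}\label{e:rank}
h_i=\dim V^i+\dim V^{d-i}-\dim Q\quad\text{if}\quad (V^{d-i})^\perp\subseteq V^i .
\end{equation}

\begin{proposition}\label{p:double}
Suppose that $Y$ contains all points of $Z$ of degree greater than $m$, that the image of $V$ in $\K^Z$ is $P_1(Z)$, and that $E\subseteq V^k$ for some $1\le k\le m$. Then $A(V)$ is defined and satisfies
\begin{align*}
h_i&=H_Z(i)+H_Z(d-i)-|Z\setminus Y| &&\text{for } k\le i\le m,\\
h_i-h_{i-1}&=c_i(Z)-c_{d+1-i}(Z) &&\text{for } k<i\le m.
\end{align*}
If $V$ is the full preimage of $P_1(Z)$, one may take $k=1$.
\end{proposition}

\begin{proof}
For $j\ge k$ the space $V^j$ contains $E$. So it is the full preimage of $P_j(Z)$ and has dimension $H_Z(j)+|Y|$. Let $k\le i\le m$. Since $d-i\ge m$, Lemma \ref{l:points} gives $E^\perp\subseteq V^{d-i}$. Hence $\lambda(V^d)\neq0$ and $(V^{d-i})^\perp\subseteq E\subseteq V^i$. Now apply \eqref{e:rank} with $\dim Q=|Z|+|Y|$.
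\end{proof}

\begin{example}
For $d=4$, $k=1$ and $Y=Z=\{z\in\N^2: |z|\le3\}$ we recover Stanley's $h$-vector $(1,13,12,13,1)$.
\end{example}

Two cases with $k=1$ will serve as building blocks. Taking $Y=Z$ gives the \emph{doubled block} of $Z$, with $h_i=H_Z(i)+H_Z(d-i)$. If $\deg Z\le m$, taking $Y=\emptyset$ gives the \emph{reduced block}, with $h_i=H_Z(i)$. The next lemma merges one block of each kind, using fewer variables than their connected sum.

\begin{lemma}\label{l:merge}
Let $Z'\subseteq Z$ be nonempty order ideals in $\N^2$ with $\deg Z'\le m$ and $\deg Z+\deg Z'\le d$. Then there are an integer $N\ge|Z'|-d$ and a Gorenstein algebra with
\[
h_i=H_Z(i)+H_Z(d-i)+H_{Z'}(i)-N\quad\text{for } 1\le i\le m.
\]
\end{lemma}

\begin{proof}
Consider the order ideals $X=\{z\in\N^2: z+(0,1)\in Z'\}$ and $X_0=\{z\in Z': z_2=0\}$. Then $H_{Z'}(i)=H_X(i-1)+H_{X_0}(i)$. Take $Y=Z$ and $V=P_1(Z)\oplus\e\{f: f\text{ is constant on }X\}$. For $j\ge1$,
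\[
V^j=P_j(Z)\oplus\e\{f: f|_X\in P_{j-1}(X)\},
\]
and this contains $E=E^\perp$ when $j\ge\deg Z'$.

Let $1\le i\le m$, so that $E\subseteq V^{d-i}$. If $i\ge\deg Z'$, then $(V^{d-i})^\perp\subseteq E\subseteq V^i$. Otherwise $d-i\ge\deg Z$ and $V^{d-i}=Q$. In both cases \eqref{e:rank} gives
\[
h_i=H_Z(i)+H_Z(d-i)+H_X(i-1)-|X|.
\]
The connected sum of $A(V)$ with the reduced block of $X_0$ is the required algebra, with $N=|X|\ge|Z'|-(m+1)$.
\end{proof}

\section{Roller Coaster algebras of small codimension}

By Proposition \ref{p:double}, we can prescribe the differences $\delta_i=h_i-h_{i-1}$ by solving $c_i-c_{d+1-i}=\delta_i$ subject to Macaulay's condition. The first lemma lets the two halves of the sequence $c$ share the oscillation of $\delta$.

\begin{lemma}\label{l:share}
Let $\delta_2,\dots,\delta_m$ be integers with $|\delta_i|\le w$. Let $\Phi_i$, $\alpha_i$, $\beta_i$ be real numbers with
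\[
\alpha_i+\beta_i=2w\quad\text{and}\quad-\beta_i\le\Phi_{i+1}-\Phi_i\le\alpha_i\quad\text{for } 2\le i<m.
\]
Then there are integers $c_2,\dots,c_{d-1}$ such that
\begin{enumerate}
\item $c_i-c_{d+1-i}=\delta_i$ for $2\le i\le m$, and $c_{m+1}=c_{d+1-m}$;
\item $\Phi_i\le c_i\le\Phi_i+2w+1$ and $|c_{d+1-i}-\Phi_i|\le w+1$ for $2\le i\le m$;
\item $c_{i+1}-c_i\le\alpha_i+1$ and $c_{d+1-i}-c_{d-i}\le\beta_i+1$ for $2\le i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_2=\Phi_2$ and $\gamma_{i+1}=\max(\Phi_{i+1},\ \gamma_i+\delta_{i+1}-\delta_i-\beta_i)$. Since $\Phi_i-\beta_i\le\Phi_{i+1}$, induction gives $\Phi_i\le\gamma_i\le\Phi_i+\delta_i+w$. Moreover
\[
\gamma_{i+1}-\gamma_i\le\max(\Phi_{i+1}-\Phi_i,\ 2w-\beta_i)=\alpha_i
\]
and $(\gamma_i-\delta_i)-(\gamma_{i+1}-\delta_{i+1})\le\beta_i$. Take $c_i=\lceil\gamma_i\rceil$ for $2\le i\le m$ and define the other terms by (1).
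\end{proof}

The second lemma says how large $c_n$ should be to allow a given growth.

\begin{lemma}\label{l:growth}
Let $1\le n\le d$ and let $0\le G\le d$ be real. Then $g_n(a)\ge G+3$ in each of the following cases:
\begin{enumerate}
\item $a>nG/2+n^2/8+6d$;
\item $G\le n$ and $a>nG-G^2/2+6d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_n(a)$ and suppose $g<G+3$. In the expansion of $a$, a term with $k_l\ge l+2$ satisfies $\binom{k_l}{l}\le\frac{n+1}2\binom{k_l}{l+1}$. Let $q$ be the number of terms with $k_l=l+1$. They contribute $q$ to $g$ and at most $q(n+1)-\binom q2$ to $a$. The terms with $k_l=l$ contribute at most $n$ to $a$. Therefore
\begin{equation}\label{e:growth}
a\le\frac{(n+1)g}{2}+\frac{q(n+2-q)}2+n.
\end{equation}
The middle term is at most $(n+2)^2/8$, so $a\le nG/2+n^2/8+G/2+3n+2$. This rules out (1).

Now let $G\le n$ and $f(x)=nx-x^2/2$. If $k_n\le n+1$, then $g=q\le n$. As $0\le f'\le n$ on $[0,n]$, \eqref{e:growth} gives $a\le f(g)+5n/2\le f(G)+11n/2$. If $k_n\ge n+2$, then $n+2+q\le g<G+3$. This forces $q=0$, $g=n+2$ and $G>n-1$, and \eqref{e:growth} gives $a\le n^2/2+5n/2+1\le f(G)+4n$. This rules out (2).
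\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
For $0\le x\le1/2$ put $s=\sqrt{1-2x}$ and
\[
t=\max\Big(0,s-\frac x2\Big),\quad\alpha=x+t,\quad\beta=1-x-t,\quad\varphi=\frac{(1-x)^2-t^2}2 .
\]
Then $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Direct substitution gives
\begin{equation}\label{e:phi}
\begin{aligned}
\varphi&=(1-x)\beta-\beta^2/2&&\text{for all }x,\\
\varphi&=x\alpha/2+x^2/8&&\text{where }t>0,\\
\varphi&\ge x\alpha-\alpha^2/2\ \text{ and }\ \alpha=x&&\text{where }t=0.
\end{aligned}
\end{equation}
We have $t>0$ exactly when $s>\sqrt5-2$. On that interval $\alpha'=1/2-1/s$ and $\varphi'+\beta=t(1/s-1/2)\in[0,1]$. On the remaining interval $\alpha'=1$ and $\varphi'+\beta=0$. Thus, away from the breakpoint,
\[
-\beta\le\varphi'\le\alpha\quad\text{and}\quad|\alpha'|=|\beta'|\le4 .
\]
We may therefore apply Lemma \ref{l:share} to $\delta_i=h_i-h_{i-1}$, with $w=d/2$ and
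\[
\Phi_i=d^2\varphi(i/d)+9d,\quad\alpha_i=d^2\int_{i/d}^{(i+1)/d}\alpha\,dx,\quad\beta_i=d^2\int_{i/d}^{(i+1)/d}\beta\,dx.
\]
Complete the resulting sequence by $c_0=1$, $c_1=c_2$ and $c_j=0$ for $j\ge d$.

We check Macaulay's condition. By Lemma \ref{l:share}(2), $c_i\ge d^2\varphi(i/d)+9d$ for $2\le i\le m$, and $c_{d-i}\ge \Phi_{i+1}-d/2-1\ge d^2\varphi(i/d)+7d$ for $2\le i<m$. In these ranges Lemma \ref{l:growth} and \eqref{e:phi} give
\[
g_i(c_i)\ge d\alpha(i/d)+3\quad\text{and}\quad g_{d-i}(c_{d-i})\ge d\beta(i/d)+3 .
\]
Since $\alpha_i\le d\alpha(i/d)+2$ and $\beta_i\le d\beta(i/d)+2$, Lemma \ref{l:share}(3) shows that the condition holds in degrees $i$ and $d-i$ for $2\le i<m$. In degree $m$ we have $c_{m+1}-c_m\le d/2\le m+3\le g_m(c_m)$. In the remaining positive degrees the sequence does not increase.

Let $Z$ be the order ideal from Theorem \ref{t:MG}(1), and let $Y$ be the order ideal generated by its points of degree greater than $m$. Proposition \ref{p:double} with $k=1$ gives a Gorenstein algebra with differences $\delta_2,\dots,\delta_m$ and codimension $1+c_1+|Y|=|Y|+O(d^2)$. The number of points of $Y$ of degree greater than $m$ is
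\[
\sum_{j>m}c_j=d^3\int_0^{1/2}\varphi\,dx+O(d^2).
\]
Every other point of $Y$ lies below a point of $Z$ of degree $m+1$. Now $c_{m+1}=d^2/8+O(d)=\binom{m+3}2+O(d)$. So for large $d$ the points of $Z$ of degree $m+1$ have the form $(z_1,z_2,z_3,0,0,\dots)$, or the form $(z_1,z_2,z_3,1,0,\dots)$ with $z_3=O(1)$. At most $d^3/48+O(d^2)$ points lie below them. Finally, substituting $x=(1-s^2)/2$,
\begin{align*}
\frac1{48}+\int_0^{1/2}\varphi\,dx&=\frac16-\frac12\int_0^{1/2}t^2\,dx\\
&=\frac16-\frac1{32}\int_{\sqrt5-2}^1s(s^2+4s-1)^2\,ds=\tau .
\end{align*}
The codimension is thus at most $\tau d^3+O(d^2)$, with an absolute implied constant. A connected sum with $\K[u]/(u^{d+1})$ raises $h_1,\dots,h_{d-1}$ by one, so every larger value of $h_1$ occurs as well.
\end{proof}

For short patterns we cut the order ideal into planes and merge them in pairs.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:short}]
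Given a pattern $\pi$ of length $w$, put $a_{\pi(l)}=l$, and $a_i=0$ for all other $i$. It suffices to obtain the differences $\delta_i=a_i-a_{i-1}$. Let $\psi(j)=2wj(d-j)/d$ and apply Lemma \ref{l:share} with
\[
\Phi_i=\psi(i)+5d,\quad\alpha_i=2w(d-i)/d,\quad\beta_i=2wi/d.
\]
We have $\psi(j)=\psi(d-j)$ and $|\psi(j)-\psi(j-1)|\le2w\le d$. Hence, with $c_d=0$, for $2\le j\le d-1$,
\begin{equation}\label{e:planes}
\begin{gathered}
\psi(j)+3d\le c_j\le\psi(j)+7d,\\
c_{j+1}-c_j\le\frac{2w(d-j)}d+1\le\frac{c_j}{j+1}.
\end{gathered}
\end{equation}

Let $D=\lceil c_2/3\rceil$, so that $2w\le D=O(d)$. Define sets $Z_1\supseteq\dots\supseteq Z_D$ in $\N^2$ as follows. The set $Z_l$ consists of the three points of degree at most one and, for $2\le j\le d-1$, the first
\[
\min\big(j+1,\ \max(0,\ c_j-(l-1)(j+1))\big)
\]
points of degree $j$. If $c_j=q(j+1)+p$ with $0\le p\le j$, then $c_{j+1}\le q(j+2)+p$ by \eqref{e:planes}. It follows that each $Z_l$ is an order ideal, and that $\sum_lc_j(Z_l)=c_j$ for $j\ge2$.

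Fix $0<\eta<1/10$ and put $y_l=\max(0,1-l/(2w))$. By \eqref{e:planes}, $Z_l$ contains all points of degree at most $y_ld$. If $j>(y_l+\eta)d$, then $c_j/(j+1)\le l-2w\eta+7/\eta\le l-1$ once $w$ is large. Thus for large $w$,
\[
\deg Z_l\le(y_l+\eta)d\quad\text{and}\quad|Z_l|=\big(y_l^2/2+O(\eta)\big)d^2 .
\]

Let $b=\lceil4\eta w\rceil$. Take the doubled block of $Z_l$ for $l\le w+b$. For $l>w+b$ we have $\deg Z_l\le m$, and we take the reduced block. The connected sum of all these blocks has differences $c_i-c_{d+1-i}=\delta_i$. For $b<l<w$ and $l'=2w+b-l$ we have $y_l+y_{l'}\le1-2\eta$, so $\deg Z_l+\deg Z_{l'}\le d$. We replace each such pair of blocks by the algebra of Lemma \ref{l:merge}. The differences do not change, and the codimension becomes at most
\begin{align*}
&\sum_{l\le w+b}|Z_l|-\sum_{w+b<l<2w}|Z_l|+O(wd)\\
&\qquad=wd^2\Big(\int_{1/2}^1y^2\,dy-\int_0^{1/2}y^2\,dy+O(\eta)\Big)=\Big(\frac14+O(\eta)\Big)wd^2 .
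\end{align*}
As $\eta$ is arbitrary, the bound follows.
\end{proof}

\section{Valleys of Gorenstein $h$-vectors}

In this section we show that a deep valley can only occur at a great height. Let $A$ be a Gorenstein algebra of codimension at least two and $L$ a general linear form. Put $C=A/LA$ and $c_j=\dim C_j$. Let $M\in A_1$ have general image in $C_1$, and define
\[
\sigma_j=\sum_{\nu\ge0}\dim(M^\nu C)_j .
\]

\begin{lemma}\label{l:pencil}
For $0\le i<d$ we have $h_i\ge\sigma_{d-i}+\sigma_{i+1}-c_{i+1}$.
\end{lemma}

\begin{proof}
By Kronecker's theorem \cite[Chapter XII]{Ga}, the pair of maps $L,M\colon A_i\to A_{i+1}$ is a direct sum of a regular pair (one for which some linear combination is invertible) and singular blocks of two kinds. A block of the first kind, of index $p\ge0$, has a source with basis $v_0,\dots,v_p$ and a target with basis $Lv_1,\dots,Lv_p$, where
\[
Lv_0=0,\qquad Mv_{l-1}=Lv_l\ \ (1\le l\le p),\qquad Mv_p=0.
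\]
A block of the second kind is the transpose of such a block, so its source has dimension $p$. On a singular block all nonzero combinations of the two maps have the same rank. Since $L$ has the largest rank among linear forms, it is invertible on the regular part. Therefore the vectors $v_0$ form a basis of $(0:L)_i$, and there are exactly $c_{i+1}$ blocks of the second kind.

As $A$ is commutative, $M^{p+1}v_0=L^pMv_p=0$. So the rank of $M^\nu\colon(0:L)_i\to(0:L)_{i+\nu}$ is at most the number of blocks of the first kind with $p\ge\nu$. This map is the transpose of $M^\nu\colon C_{d-i-\nu}\to C_{d-i}$. Summing over $\nu$ gives
\[
\sigma_{d-i}\le\sum_{\text{first kind}}(p+1).
\]
The transpose of our pair is $L,M\colon A_{d-i-1}\to A_{d-i}$, and transposing exchanges the two kinds. The same argument therefore gives
\[
\sigma_{i+1}\le\sum_{\text{second kind}}(p+1)=c_{i+1}+\sum_{\text{second kind}}p .
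\]
The claim follows by adding the dimensions of the sources of all singular blocks.
\end{proof}

\begin{lemma}\label{l:sigma}
If $j\ge1$ and $c_j>a\ge0$, then $\sigma_j-c_j\ge a^{[j]}-a$.
\end{lemma}

\begin{proof}
Write $C=S/I$ with $S=\K[x_1,\dots,x_e]$ in general coordinates and $M=x_e$. The reverse lexicographic initial ideal $J$ of $I$ is strongly stable, and the initial ideal of $I:x_e^\nu$ is $J:x_e^\nu$ \cite[Sections 15.7 and 15.9]{Ei}. So $\dim(M^\nu C)_j$ counts the monomials of degree $j$ outside $J$ that are divisible by $x_e^\nu$.

Let $J'\subset S'=S[x_{e+1}]$ be the ideal spanned by the monomials that are sent into $J$ by $x_{e+1}\mapsto x_e$. A monomial of $S$ in which $x_e$ has exponent $p$ is the image of $p+1$ monomials. Hence $\dim(S'/J')_j=\sigma_j$. The ideal $J'$ is strongly stable, so it is fixed by the substitution of a general linear form for $x_{e+1}$. A general hyperplane section of $S'/J'$ is thus isomorphic to $S'/(J',x_{e+1})=S/J$, and Green's theorem gives $c_j\le(\sigma_j)_{\mac j}$.

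It follows that $\sigma_j>(c_j-1)^{[j]}$. Therefore $\sigma_j-c_j\ge(c_j-1)^{[j]}-(c_j-1)\ge a^{[j]}-a$.
\end{proof}

\begin{proposition}\label{p:valley}
Let $2\le i\le m$ and $n=d-i$, and suppose that $h_{i-1}\ge h_i\le h_{i+1}$. If a positive integer $a$ satisfies
\[
g_n(a)+g_i(a^{\mac n})<h_{i-1}-2h_i+h_{i+1},
\]
then $h_i\ge a^{[n]}+a^{[i+1]}-a$.
\end{proposition}

\begin{proof}
By \eqref{e:diff} we have $c_i\le c_{n+1}$ and $c_n\le c_{i+1}$, and
\[
h_{i-1}-2h_i+h_{i+1}=(c_{n+1}-c_n)+(c_{i+1}-c_i)\le g_n(c_n)+g_i(c_i).
\]
If $c_n\le a$, then $c_i\le c_{n+1}\le a^{\mac n}$, which contradicts the hypothesis. So $c_{i+1}\ge c_n>a$. Lemma \ref{l:sigma} gives $\sigma_n\ge a^{[n]}$ and $\sigma_{i+1}-c_{i+1}\ge a^{[i+1]}-a$, and Lemma \ref{l:pencil} finishes the proof.
\end{proof}

We apply this with two families of $j$-binomial expansions. For $0<q<j$ let
\[
U(j,q)=\sum_{l=j-q+1}^{j}\binom{l+1}{l},\qquad W(j,q)=\binom{j+2}{j}+\sum_{l=j-q}^{j-1}\binom{l+1}{l}.
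\]
Then $g_j(U)=q$ and $g_j(W)=j+q+2$. Moreover
\begin{equation}\label{e:UW}
\begin{aligned}
2U&=j^2-(j-q)^2+O(q), & 6U^{[j]}&=j^3-(j-q)^3+O(jq),\\
2W&=2j^2-(j-q)^2+O(j), & 6W^{[j]}&=2j^3-(j-q)^3+O(j^2).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Put $x=1/\sqrt6$. We first show that a uniformly random permutation $\pi$ forces a deep valley near $xd$. Let $b=\lceil d^{9/10}\rceil$. Call $j$ \emph{low} if $\pi^{-1}(j)\le b$, and \emph{high} if $\pi^{-1}(j)>m-b$. Consider the disjoint triples $(i-1,i,i+1)$ with $i=\lfloor xd\rfloor+3l$ and $1\le l\le\sqrt d$. Given the values of $\pi^{-1}$ on the earlier triples, a triple is (high, low, high) with probability at least $((b-3\sqrt d)/m)^3\ge d^{-3/10}$ for large $d$. So with probability tending to $1$, some triple has this type and the index $1$ is not low. Every algebra realizing such a $\pi$ has a valley at some $i=xd+O(\sqrt d)$ with
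\[
h_1>h_i\quad\text{and}\quad h_{i-1}-2h_i+h_{i+1}\ge2(m-2b)=(1-o(1))d .
\]

Let $n=d-i$, $y=1-x$ and $\zeta=(1-2x)/(2x)=\sqrt6/2-1$. Then
\begin{equation}\label{e:zeta}
y^2-\zeta^2=2x^2-(x-\zeta)^2\quad\text{and}\quad0<\zeta<2(x-\zeta).
\end{equation}
Fix $0<\eta<1/10$ and let $a=U(n,\lfloor(y-\zeta-\eta)d\rfloor)$. Both $2a/d^2$ and $2a^{\mac n}/d^2$ tend to $y^2-(\zeta+\eta)^2$. By \eqref{e:zeta}, this number lies strictly between $2x^2-(x-\zeta+2\eta)^2$ and $2x^2-(x-\zeta)^2$. So \eqref{e:UW} gives, for large $d$,
\[
W(i+1,\lfloor(\zeta-2\eta)d\rfloor)\le a\le a^{\mac n}\le W(i,\lfloor\zeta d\rfloor).
\]
The upper estimate yields
\[
g_n(a)+g_i(a^{\mac n})\le(y-\zeta-\eta)d+i+\zeta d+2=(1-\eta+o(1))d,
\]
so Proposition \ref{p:valley} applies. With the lower estimate and \eqref{e:UW} we obtain
\[
\frac{6h_1}{d^3}\ge y^3-(\zeta+\eta)^3+2x^3-(x-\zeta+2\eta)^3-o(1),
\]
where the error does not depend on $\pi$ or on the algebra. As $\eta\to0$, the main term tends to
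\[
y^3-\zeta^3+2x^3-(x-\zeta)^3=4-\frac{9x}2-\frac3{4x}=4-\frac{3\sqrt6}2=6\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:short}]
Let $i=m-1$ and $n=d-i$. Take a pattern of length $w$ that begins with $i$ and ends with $i-1,i+1,1$. An algebra realizing it has a valley at $i$, with $h_1>h_i$ and $h_{i-1}-2h_i+h_{i+1}\ge2w-6$.

Fix $0<\eta<1$, and put $q=\lfloor(1-\eta)w\rfloor$ and $a=U(n,q)$. Since $w=o(d)$, we have $a^{\mac n}\sim qd/2$ and $U(i,w)\sim wd/2$. So eventually
\[
g_n(a)+g_i(a^{\mac n})\le q+w<2w-6.
\]
Also $a\ge U(i+1,q)$, because $n\ge i+1$. Proposition \ref{p:valley} and \eqref{e:UW} now give $h_1\ge(2-o(1))\,qd^2/8=(1-\eta-o(1))\,wd^2/4$.
\end{proof}

\section{Roller Coaster algebras of fixed codimension}

In Theorem \ref{t:main} every tangent vector had its own variable. We now generate all of them from $r-3$ directions. The example in \cite{BI} idealizes a level algebra of type two in three variables, which corresponds to one plane with two normal directions. To allow deep valleys we use a number of planes proportional to $d$, all in the same four-dimensional space.

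We need the Rado--Horn theorem \cite{Ho,Ra}: a finite family of vectors can be partitioned into $s$ linearly independent subfamilies if every subfamily $S$ spans a space of dimension at least $|S|/s$.

\begin{lemma}\label{l:partition}
Let $X\subset\N^2$ be an order ideal with $\deg X\le n$. Suppose that $0\le k\le n$ and $\binom{n+2}2\le s\binom{k+2}2$. Then $X$ can be partitioned into $s$ sets, possibly empty, on each of which every function is given by a polynomial of degree at most $k$.
\end{lemma}

\begin{proof}
Let $S\subseteq X$ and $H(j)=\dim P_j(S)$. Then $H(n)=|S|$ by Lemma \ref{l:points}. The function $H$ is the Hilbert function of $S\subset\mathbb P^2$, so it counts the monomials outside some monomial ideal of $\K[x_0,x_1,x_2]$. For a monomial $\mu$ of degree $j$, give the pair $(\mu,x_l\mu)$ a weight equal to the exponent of $x_l$ in $x_l\mu$. Each monomial of degree $j$ then carries total weight $j+3$, and each monomial of degree $j+1$ carries $j+1$. Divisors of a monomial outside the ideal are also outside it, so $(j+1)H(j+1)\le(j+3)H(j)$. Thus $H(j)/\binom{j+2}2$ is nonincreasing, and $|S|=H(n)\le sH(k)$. Now apply the Rado--Horn theorem to the evaluation functionals on polynomials of degree at most $k$.
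\end{proof}

\begin{proof}[Proof of Theorem \ref{t:five}]
Let $d$ be large, $k=\lceil\theta d\rceil$, $s=r-3$ and $b=\lceil2\sqrt{d/\theta}\,\rceil$. Let $\delta_i$, for $k<i\le m$, be any integers with $|\delta_i|\le d/2$. We construct a Gorenstein algebra of codimension $r$ with $h_i-h_{i-1}=\delta_i$ in this range. This implies the theorem.

Put $c_j=d^2+d+\delta_j$ for $k<j\le m$, and $c_j=d^2+d$ for $m<j\le d-k$. Let $T=\{z\in\N^4: z_3,z_4<b\}$. It is a union of $b^2$ planes, on each of which $z_3$ and $z_4$ are constant. In each degree $j\ge k$ it has at least $b^2(k-2b)\ge2d^2$ points, and our order lists them plane by plane. Let $Z$ consist of all points of $T$ of degree at most $k$, together with the first $c_j$ points of $T$ of degree $j$ for $k<j\le d-k$.

We claim that $Z$ is an order ideal. Let $k<j<d-k$. In degree $j$, the set $Z$ fills the first $q$ planes and contains the first $p$ points of the next plane, which it does not fill. A plane has at most $d$ points of degree $j$ and $c_j\ge d^2$, so $q\ge d$. In degree $j+1$, the first $q$ planes and the first $p$ points of the next plane comprise $c_j+q\ge c_{j+1}$ points. So they include all points of $Z$ of that degree. Lowering $z_1$ or $z_2$ keeps such a point in its plane and does not raise $z_2$, while lowering $z_3$ or $z_4$ moves it to an earlier plane. In both cases the result lies in $Z$, which proves the claim.

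Since $((1-\theta)/\theta)^2<s$ and $b=O(\sqrt d)$, we have $\binom{d-k+2}2\le s\binom{k-3b+2}2$. Apply Lemma \ref{l:partition} to $Z\cap\Pi$ for each plane $\Pi$. We get a partition $Z=X_1\cup\dots\cup X_s$ such that every function on $X_l\cap\Pi$ is a polynomial of degree at most $k-3b$ in the first two coordinates. By moving single points we may assume that no $X_l$ is empty. Let $\chi_l$ be the indicator function of $X_l$, and let $u_1,\dots,u_4$ be the coordinate functions. Take $Y=Z$, and let $V\subset Q$ be spanned by the $r$ linearly independent elements
\[
1,\quad u_1,\quad u_2,\quad\xi_1=u_3+\e\chi_1,\quad\xi_2=u_4+\e\chi_2,\quad\e\chi_3,\ \dots,\ \e\chi_s .
\]
The image of $V$ in $\K^Z$ is $P_1(Z)$.

We show that $E\subseteq V^k$. Let $f(u)=u(u-1)\cdots(u-b+1)$. For $l=1,2$ we have $f(\xi_l)=\e\chi_lf'(u_{l+2})$, and $f'(u_{l+2})$ is a nonzero constant on each plane. By Lagrange interpolation, the indicator function $1_\Pi$ of a plane is congruent modulo $E$ to a polynomial of degree at most $2b$ in $\xi_1,\xi_2$. As $E^2=0$, it follows that $\e\chi_l1_\Pi\in V^{3b}$ for all $1\le l\le s$ and all $\Pi$. Multiplying by polynomials of degree at most $k-3b$ in $u_1,u_2$ gives $E\subseteq V^k$.

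By Proposition \ref{p:double}, $A(V)$ has $h_i-h_{i-1}=c_i-c_{d+1-i}=\delta_i$ for $k<i\le m$. Finally $V^{d-1}=Q$, because $\deg Z\le d-k$. Hence $h_1=\dim V=r$.
\end{proof}

Two problems remain open. The first concerns the gap in Theorem \ref{t:main}, and the second concerns the range of degrees in Theorem \ref{t:five}.

\begin{question}
Does $\rho(d,\lfloor d/2\rfloor)/d^3$ converge, and if so, to which number in $[\kappa,\tau]$? Is there a single codimension $r$ for which the conclusion of Theorem \ref{t:five} holds for every $\theta>0$?
\end{question}

\end{document}
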